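\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmmain}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{clm}[prop]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\Z\boxtimes\Z}
\newcommand{\Zei}{\Z^2_{\uparrow\nearrow}}
\DeclareMathOperator{\conv}{conv}

\title{The Containment Game: a short proof that\\ sub-linear spreading suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Containment Game, Spreader moves a set of at most $g(t)$ occupied vertices through an
infinite graph, while Container tries to trap it by deleting $q$ vertices per turn. Feldheim and
Israeli proved that on the strong grid $\ZZ$, and on an eighth of the plane, a budget of
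$g(t)=O(t^{6/7})$ makes Spreader as hard to trap as the unrestricted fire of the Firefighter
Problem. We give a short, self-contained proof of their theorem, which also lowers the budget to
$O(t^{5/6})$.
\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} Containment Game, Firefighter Problem, Conway's
Angel Problem, pursuit-evasion games}

\section{Introduction}\label{sec:intro}

The \emph{Firefighter Problem} \cite{Hartnell} asks how fast one must delete vertices of a graph
in order to stop a fire which takes every available neighbour. \emph{Conway's Angel Problem}
\cite{Conway} asks the same of a single piece which chooses its route as it goes. The
\emph{Containment Game} of Feldheim and Israeli \cite{FI} interpolates between the two.

The game $(G,q,g)$ starts from a finite set $B_0$ of \emph{occupied} vertices of a graph $G$ and
an empty set $\FF_0$ of \emph{deleted} vertices. At time-step $t\ge1$, \emph{Container} enlarges
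$\FF_{t-1}$ to $\FF_t$ by at most $\lfloor tq\rfloor-\lfloor(t-1)q\rfloor$ unoccupied vertices.
\emph{Spreader} answers with a new occupied set $B_t$, made of at most $g(t)$ undeleted vertices,
each in $B_{t-1}$ or adjacent to it. Spreader wins if infinitely many vertices are ever occupied.
Let $q(G,g)$ be the set of strengths $q$ with which Container wins from every finite $B_0$. The
case $g=\infty$ is the Firefighter Problem.

As in \cite{FI}, we consider two graphs. The \emph{plane} $\ZZ$ is $\Z^2$ with edges between
vertices at $\ell^\infty$-distance $1$. The \emph{eighth plane} $\Zei$ has vertex set
$\{(x,y)\in\Z^2:0\le x\le y\}$, with $(x,y)$ joined to $(x,y+1)$ and to $(x+1,y+1)$. We prove
the following.

\begin{thmmain}\label{thm:main}
Let $G\in\{\Zei,\ZZ\}$, and suppose that $g(t)\ge 2^{17}t^{5/6}$ for all $t\ge1$. Then
$q(G,g)=q(G,\infty)$. In particular, $q(G,Ct^{6/7})=q(G,\infty)$ for every $C\ge2^{17}$.
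\end{thmmain}

The last sentence is the main theorem of \cite{FI}. Write $q^*=1$ for $\Zei$ and $q^*=3$ for
$\ZZ$. We show that Spreader wins $(G,q,g)$ from a suitable $B_0$ when $q\le q^*$, and recall why
Container wins $(G,q,\infty)$ when $q>q^*$. Together these give
\[(q^*,\infty)\subseteq q(G,\infty)\subseteq q(G,g)\subseteq(q^*,\infty),\]
and hence the theorem. The proof relies on no outside result.

\subsection{Related work}

\textbf{The Firefighter Problem.} Our potential, which adds burning vertices to deleted ones, goes
back to Fogarty \cite{Fogarty}. Messinger \cite{Messinger} studied fractional strengths on grids,
and Feldheim and Hod \cite{FH} proved that $q(\ZZ,\infty)=(3,\infty)$. The perimeter count of
Section~\ref{sec:count} and the Container strategy of Section~\ref{sec:container} are taken from
\cite{FH}.

\textbf{Restricted fires.} A fire which may only take a bounded number of vertices per turn was
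proposed by Develin and Hartke \cite{DH} and studied on finite graphs by Bonato, Messinger and
Pra\l{}at \cite{BMP}. See also the Pyro game of Messinger and Yarnell \cite{MY}.

\textbf{Precursors of current work.} The closest work is \cite{FI}, which contains the only
earlier proof known to us. From it we take the general plan: keep the bulk of a front sparse, let
it spread fully near its ends and near recent deletions, and record losses as a debt which is
repaid as gaps close. The assembly of four fronts in Section~\ref{sec:plane}, including the
starting position and the re-ignition rule, also follows \cite{FI}.

What is new is the strategy on a single front and its analysis. The proof in \cite{FI} uses
segments which double over time, a fire simulated at a varying distance ahead of the front, counts
of disjoint paths, transfers of debt between segments, and a second strategy which prunes dead
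ends. None of these is needed here, and one proposition serves both graphs.

\subsection{Open problems}

By \cite[Theorem~2]{FI}, the conclusion of Theorem~\ref{thm:main} fails for $g(t)=ct^{1/2}$ with
$c<\frac16$. Feldheim and Israeli conjecture a positive answer to the following question, which we
leave open.

\begin{problem}
Does Theorem~\ref{thm:main} hold, with a suitable constant, for every exponent above $\frac12$?
\end{problem}

\subsection{Overview of the Spreader strategy}

A \emph{front} is an occupied set which lies in one row and moves up by one row per turn. We group
the columns, once and for all, into \emph{strips}. In a typical strip the occupied vertices move
straight up, and only a few are kept, namely those with the longest free column ahead of them.

When Container deletes a vertex anywhere in a strip, however far ahead, the strip spreads like the
fire for a fixed period and is later thinned again. Thus every obstacle met by a sparse strip was
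already known when its vertices were chosen. The strips at the two ends of the front also spread,
and so do a few strips which may soon find themselves at an end. Only a bounded number of strips
of each size are triggered per turn, so the front stays sparse.

\subsection{Overview of the proof}

The potential of a strip can drop only when the strip is thinned. We call the amount by which it
lies below its past maximum the \emph{debt}. The key fact, Proposition~\ref{prop:debt}, is that a
strip in debt has occupied vertices on both of its sides. Debt may therefore be counted as if it
were fire, and the total will still not exceed the width of the front. So the sparse front obeys
the same lower bound on its width as the unrestricted fire, and this bound is all that the
arguments for the fire use.

\subsection{Notations}

Intervals are intervals of integers. For a finite set $A$ on a line, $\conv A$ is the smallest
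interval containing it, and $|\conv A|$ is its \emph{width}. The empty set has width $0$, and
$\min\emptyset=\infty$.

\subsection{Outline of the paper}

Section~\ref{sec:front} treats a single front and deduces Spreader's win on $\Zei$.
Section~\ref{sec:plane} combines four fronts into a win on $\ZZ$. Section~\ref{sec:container}
contains Container's side of Theorem~\ref{thm:main}. A table of notations appears at the end.

\section{A Single Front}\label{sec:front}

We study an auxiliary \emph{front game}, in which the occupied set at time $t$ lies in the row
$\Z\times\{t\}$ and is identified with its set of columns $B_t\subset\Z$. The game has a parameter
$\gamma\in\{1,2\}$, which determines the horizontal moves allowed at time-step $t$:
\[E_t:=\{0,(-1)^t\}\quad\text{if }\gamma=1,\qquad\qquad E_t:=\{-1,0,1\}\quad\text{if }\gamma=2.\]
It starts from a set $B_0\subseteq\{-1,0\}$ and an arbitrary deleted set $\FF_0\subset\Z^2$. At
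time-step $t\ge1$ Container deletes at most three more vertices, forming $\FF_t$. Writing
\[N_t:=B_{t-1}+E_t,\qquad X_t:=\{x:(x,t)\in\FF_t\},\qquad J_t:=\conv N_t,\]
Spreader then chooses $B_t\subseteq N_t\setminus X_t$. The game stops once $B_t=\emptyset$.

\begin{prop}\label{prop:front}
Spreader has a strategy in the front game such that, at every time-step $t\ge1$ which is played,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it:sparse} $|B_t|\le2^{15}t^{5/6}$,
\item\label{it:wide} $|\conv B_t|+\sum_{s=1}^t|X_s\cap J_s|\ge|B_0|+\gamma t$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof that Spreader wins on $\Zei$ for $q\le1$]
Start from the single vertex $(0,0)$. The shear $(x,y)\mapsto(x-\lceil y/2\rceil,y)$ turns the
upward moves of $\Zei$ into the moves of the front game with $\gamma=1$. The strategy of
Proposition~\ref{prop:front} respects the budget $g$ by~\ref{it:sparse}. As
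$\sum_{s\le t}|X_s|\le|\FF_t|\le t$, item~\ref{it:wide} gives $|\conv B_t|\ge1$ for all $t$. Hence
Spreader reaches every row.
\end{proof}

\textbf{Outline of this section.} We define the strategy in Section~\ref{sec:strategy} and
prove~\ref{it:sparse} in Section~\ref{sec:sparse}. In Section~\ref{sec:potential} we
reduce~\ref{it:wide} to Proposition~\ref{prop:debt}, which is proved in Section~\ref{sec:debt}.

\subsection{Spreader's strategy}\label{sec:strategy}

\textbf{Zones, strips and blocks.} Cut the non-negative integers, from left to right, into
intervals of lengths $h^6$ for $h=1,2,4,8,\dots$, and cut the negative integers in the mirror
image. These intervals are the \emph{zones}. A zone of \emph{scale} $h$ is cut into $h^3$
\emph{strips} of length $h^3$, and each strip into $h^2$ \emph{blocks} of length $h$. Whenever a
strip is under discussion, $h$ is the scale of its zone and
\[H:=14h^2.\]

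\textbf{Clearance.} The \emph{clearance} of a column $x$ at time-step $t$ is the height of the
next known obstacle in it,
\[c_t(x):=\min\{y\ge t:(x,y)\in\FF_t\}.\]
A strip $S$ is \emph{sturdy} at time-step $t$ if at least $4H$ columns $x\in B_{t-1}\cap S$
satisfy $c_t(x)\ge t+H$.

\textbf{Alarms.} At time-step $t$, after Container's move, a strip $S$ is \emph{alarmed} if at
least one of the following holds.
\begin{enumerate}[label=(A\arabic*)]
\item\label{al:del} Some vertex of $\FF_t\setminus\FF_{t-1}$ lies in a column of $S$, at any
height.
\item\label{al:end} $S$ contains an endpoint of $J_t$.
\item\label{al:sturdy} $S$ is the leftmost or the rightmost sturdy strip of its zone.
\end{enumerate}
The \emph{age} of $S$ at time-step $t$ is $t-t'$, where $t'\le t$ is the time of its latest alarm.
It is $\infty$ if there has been no alarm.

\textbf{The move.} Spreader plays in each strip $S$ according to its age.
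\begin{itemize}
\item If the age is less than $H$, then $S$ \emph{spreads}: $B_t\cap S:=(N_t\cap S)\setminus X_t$.
\item If the age is exactly $2H$, then $S$ is \emph{thinned}. The \emph{reserve of $S$} consists
of the $4H$ columns of $B_{t-1}\cap S$ of largest clearance $c_t$, or of all of them if there are
fewer. The \emph{reserve of a block} $I\subseteq S$ consists of one column of $B_{t-1}\cap I$ of
largest clearance, if there is any. Ties are broken arbitrarily. The set $B_t\cap S$ is the union
of all these reserves, with $X_t$ removed.
\item At all other ages $S$ \emph{coasts}: $B_t\cap S:=(B_{t-1}\cap S)\setminus X_t$.
\end{itemize}
Note that, except at a thinning, an occupied column stays occupied until it meets a deleted
vertex.

\subsection{Sparsity of the strategy -- proof of
Proposition~\ref{prop:front}\ref{it:sparse}}\label{sec:sparse}

Fix a zone of scale $h$. At most $3+2+2=7$ of its strips are alarmed at each time-step. Hence at
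most $14H$ of them have age less than $2H$, and these contain at most $14H\cdot h^3=196h^5$
columns. Any other strip has only coasted since its last thinning, or since the start, so it has
at most $4H+h^2=57h^2$ occupied columns. As there are $h^3$ strips, the zone has at most $253h^5$
occupied columns.

Since $B_t\subseteq[-t-1,t]$, it meets only zones with $h\le2t^{1/6}$. There are two zones of each
scale, and the scales are powers of $2$, so
$|B_t|\le2\cdot253\cdot2\,(2t^{1/6})^5\le2^{15}t^{5/6}$. \qed

\subsection{Potential and debt -- proof of
Proposition~\ref{prop:front}\ref{it:wide}}\label{sec:potential}

Let $I$ be a strip or a block. Its \emph{potential} and its \emph{debt} are
\[\Phi_t(I):=|B_t\cap I|+\sum_{s=1}^t|X_s\cap I|,\qquad\qquad
d_t(I):=\max_{0\le r\le t}\Phi_r(I)-\Phi_t(I).\]
Two properties are immediate. First,
\begin{equation}\label{eq:mono}
\Phi_t(I)\ge\Phi_{t-1}(I)\quad\text{unless the strip containing $I$ is thinned at time-step $t$.}
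\end{equation}
Second, as $|B_r\cap I|\le|I|$,
\begin{equation}\label{eq:cap}
\Phi_r(I)\le\Phi_t(I)+|I\setminus B_t|\quad\text{for all }r\le t.
\end{equation}
We postpone the proof of the following proposition to Section~\ref{sec:debt}.

\begin{prop}\label{prop:debt}
If a strip $S$ has $d_t(S)>0$, then $B_t$ contains a column to the left of $S$ and a column to the
right of $S$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:front}\ref{it:wide}]
For a strip $S$ put
\[m_t(S):=|B_t\cap S|+d_t(S)=\max_{r\le t}\Phi_r(S)-\sum_{s=1}^t|X_s\cap S|.\]
By~\eqref{eq:cap} we have $m_t(S)\le|S|$. By Proposition~\ref{prop:debt}, either
$m_t(S)=|B_t\cap S|$ or $S\subseteq\conv B_t$. In both cases
\begin{equation}\label{eq:mass}
m_t(S)\le|S\cap\conv B_t|.
\end{equation}
The set $Y_t:=J_t\setminus\conv B_{t-1}$ consists of $\gamma$ columns, each of which is an
endpoint of $J_t$ and lies in $N_t$. We claim that every strip $S$ satisfies
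\begin{equation}\label{eq:step}
m_t(S)\ge m_{t-1}(S)+|Y_t\cap S|-|X_t\cap J_t\cap S|.
\end{equation}
There are three cases.
\begin{itemize}
\item $S$ is disjoint from $J_t$. Then the right-hand side is $0$, by~\eqref{eq:mass} at time
$t-1$.
\item $S$ lies in $J_t$ and contains neither endpoint. Then~\eqref{eq:step} reads
$m_t(S)\ge m_{t-1}(S)-|X_t\cap S|$, which is clear from the second expression for $m_t(S)$.
\item $S$ contains an endpoint of $J_t$. No column of $B_{t-1}$ lies beyond this endpoint, so
$m_{t-1}(S)=|B_{t-1}\cap S|$ by Proposition~\ref{prop:debt}. By~\ref{al:end} the strip spreads, so
$B_t\cap S$ contains all columns of $(B_{t-1}\cup Y_t)\cap S$ outside $X_t\cap J_t$. This
gives~\eqref{eq:step}.
\end{itemize}
Summing~\eqref{eq:step} over strips and time-steps, and using $\sum_Sm_0(S)=|B_0|$
and~\eqref{eq:mass}, we obtain
\[|\conv B_t|\ge\sum_Sm_t(S)\ge|B_0|+\gamma t-\sum_{s=1}^t|X_s\cap J_s|.\qedhere\]
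\end{proof}

\subsection{Locating the debt -- proof of Proposition~\ref{prop:debt}}\label{sec:debt}

We need three claims. The first says that a sturdy strip cannot be emptied quickly.

\begin{clm}\label{clm:sturdy}
If $S$ is sturdy at time-step $r$, then $B_{r+H-1}\cap S\ne\emptyset$.
\end{clm}

\begin{proof}
During the time-steps $r,\dots,r+H-1$, count the occupied columns of $S$ whose current clearance
is at least $r+H$. Before Spreader's first move the count is at least $4H$. A move of Spreader can
lower it only by a thinning, and then not below $4H$. Each of the $H-1$ intervening moves of
Container lowers it by at most $3$. So it stays positive.
\end{proof}

The second says that spreading restores lost potential at a rate of one unit per two time-steps.

\begin{clm}\label{clm:grow}
Suppose that $S$ spreads at the time-steps $t+1,\dots,t+2n$. Let $I$ be $S$ or one of its blocks,
and suppose that $I$ meets each of $B_{t+1},\dots,B_{t+2n}$. Then, for every $r\le t$,
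\[\Phi_{t+2n}(I)\ge\min\{\Phi_t(I)+n,\ \Phi_r(I)\}.\]
\end{clm}

\begin{proof}
By~\eqref{eq:mono}, either each of the $n$ consecutive pairs of time-steps raises the potential,
and we are done, or $\Phi_j(I)=\Phi_{j+1}(I)=\Phi_{j+2}(I)$ for some $j\in[t,t+2n-2]$. In the
latter case it suffices, by~\eqref{eq:cap} and~\eqref{eq:mono}, to show that $I\subseteq B_j$.

At a spreading time-step $k$, every column of $N_k\cap I$ lies in $B_k$ or in $X_k$, so the
potential grows by at least $|(N_k\setminus B_{k-1})\cap I|$. Hence
\[N_{j+1}\cap I=B_j\cap I\qquad\text{and}\qquad N_{j+2}\cap I=B_{j+1}\cap I.\]
In particular $B_{j+1}\cap I\subseteq B_j\cap I$. Let $e:=(-1)^{j+1}$, so that $e\in E_{j+1}$ and
$-e\in E_{j+2}$. Within $I$, the set $B_j\cap I$ is closed under adding $e$, and $B_{j+1}\cap I$
is closed under subtracting $e$. Starting from any column of $B_{j+1}\cap I$ and walking in both
directions, we see that $I\subseteq B_j$.
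\end{proof}

The third says that as long as a thinning has a cost, the reserve meets none of the obstacles
known when it was chosen.

\begin{clm}\label{clm:reserve}
Let $s\le v$, and suppose that $S$ is thinned at time-step $s$ and at no time-step in $(s,v]$. Let
$I$ be $S$ or one of its blocks, with $\Phi_v(I)<\Phi_{s-1}(I)$. Then the reserve of $I$ chosen at
time-step $s$ has its full size ($4H$ for the strip, $1$ for a block), and all its columns satisfy
$c_s(x)>v$.
\end{clm}

\begin{proof}
The hypothesis says that $|B_v\cap I|+\sum_{j=s}^v|X_j\cap I|<|B_{s-1}\cap I|$. So some
$x\in B_{s-1}\cap I$ lies in none of the sets $B_v,X_s,\dots,X_v$. Then $c_s(x)>v$. Moreover, $x$
is not in the reserve of $I$, or it would still be occupied at time $v$. Hence the reserve is
full, and its columns have clearance at least $c_s(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:debt}]
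Let $s\le t$ be maximal such that $\Phi_{s-1}(S)>\Phi_t(S)$. Then
\begin{equation}\label{eq:below}
\Phi_j(S)<\Phi_{s-1}(S)\quad\text{for all }j\in[s,t].
\end{equation}
By~\eqref{eq:mono}, $S$ is thinned at time-step $s$, so it was alarmed at time-step $s-2H\ge1$.
Let $u$ be the time of its first alarm in $(s,t]$, with $u:=t+1$ if there is none. Then $S$ has no
alarm in $(s-2H,u)$. Using~\ref{al:del}, we obtain that
\begin{equation}\label{eq:quiet}
\text{during $(s-H,u)$, the strip $S$ does not spread and no vertex in its columns is deleted.}
\end{equation}
Put $v:=\min\{t,u+H-1\}$. The strip coasts during $(s,u)$ and spreads during $[u,v]$.
By~\eqref{eq:below} and Claim~\ref{clm:reserve}, the reserve $K$ of $S$ chosen at time-step $s$
consists of $4H$ columns with $c_s(x)>v$.

\medskip
\textbf{Step 1: $t<u+H-1$.} Suppose not, so that $S$ spreads at all $H$ time-steps of $[u,v]$. We
show that this repays the loss, first in most blocks and then in the whole strip.

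Let $w:=u-1+2h$. Consider a block $I\subseteq S$ in whose columns nothing is deleted during
$[u,w]$. We claim that $\Phi_w(I)\ge\Phi_{s-1}(I)$. Otherwise, by Claim~\ref{clm:reserve}, the
reserve of $I$ is a column with $c_s(x)>w$. By~\eqref{eq:quiet} and the choice of $I$, this column
stays occupied up to time $w$. Claim~\ref{clm:grow} and~\eqref{eq:cap} then give
\[\Phi_w(I)\ge\min\{\Phi_{u-1}(I)+h,\ \Phi_{s-1}(I)\}=\Phi_{s-1}(I)\]
after all. There are at most $3\cdot2h$ other blocks, and by~\eqref{eq:cap} each of them has
$\Phi_w(I)\ge\Phi_{s-1}(I)-h$. Summing over the blocks,
\[\Phi_w(S)\ge\Phi_{s-1}(S)-6h^2.\]

During $[u,v]$ Container deletes at most $3H<|K|$ vertices. So, by~\eqref{eq:quiet}, some column
of $K$ stays occupied up to time $v$. Since $2h+12h^2\le H$, we have $w+12h^2\le v$, and we may
apply Claim~\ref{clm:grow} to $S$ with $n=6h^2$. It yields
$\Phi_{w+12h^2}(S)\ge\Phi_{s-1}(S)$, contradicting~\eqref{eq:below}.

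\medskip
\textbf{Step 2: $S$ is sturdy at time-step $r:=t-H+1$.} By Step~1 we have $v=t$ and $s-H<r<u$. Let
$x\in K$, so that $c_s(x)>t$. If $r>s$, then~\eqref{eq:quiet} gives $x\in B_{r-1}$ and
$c_r(x)=c_s(x)$. If $r\le s$, then $S$ coasts during $[r,s)$. Hence $x\in B_{s-1}$ implies that
$x\in B_{r-1}$ and that $x$ lies in none of $X_r,\dots,X_{s-1}$, so $c_r(x)\ge c_s(x)$. In both
cases all $4H$ columns of $K$ lie in $B_{r-1}$ and have $c_r(x)\ge t+1=r+H$, as required.

\medskip
Thus at time-step $r$ the strip $S$ is sturdy but not alarmed. By~\ref{al:sturdy}, its zone
contains a sturdy strip on each side of it. These have the same value of $H$, so by
Claim~\ref{clm:sturdy} both meet $B_{r+H-1}=B_t$.
\end{proof}

\section{The Plane}\label{sec:plane}

In this section $q\le3$, so Container deletes at most three vertices per time-step. We use
Proposition~\ref{prop:front}, with $\gamma=2$, and nothing else from Section~\ref{sec:front}.

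\subsection{The strategy}

Let $\theta^0,\theta^1,\theta^2,\theta^3$ be the unit vectors pointing north, east, south and
west. Spreader maintains a rectangle
\[Q_t:=[-\rho^3_t,\rho^1_t]\times[-\rho^2_t,\rho^0_t],\]
whose \emph{side $i$} is the side facing $\theta^i$. Each side carries a possibly empty front
$B^i_t$, and $B_t:=\bigcup_iB^i_t$.

To \emph{ignite} side $i$ at time $t$, at a pair $O$ of adjacent vertices of that side, means to
set $B^i_t:=O\setminus\FF_t$ and start a new front game there. Its clock starts from $0$, its
upward direction is $\theta^i$, the pair $O$ plays the role of $\{-1,0\}\times\{0\}$, and its
initial deleted set is $\FF_t$.

At time $0$ we take $Q_0:=[-1,1]^2$ and ignite the four sides at the pair $\{(0,1),(1,1)\}$ and
its rotations by multiples of $90^\circ$. At time-step $t\ge1$, side $i$ \emph{advances}, meaning
that $\rho^i_t:=\rho^i_{t-1}+1$, if side $i$ of $Q_{t-1}$ meets $B_{t-1}$. Otherwise
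$\rho^i_t:=\rho^i_{t-1}$ and $B^i_t:=\emptyset$. On an advancing side Spreader plays as follows.
\begin{enumerate}
\item If $B^i_{t-1}\ne\emptyset$, Spreader makes the next move of the front game on this side,
according to Proposition~\ref{prop:front}.
\item If $B^i_{t-1}=\emptyset$, then side $i$ of $Q_{t-1}$ has a corner $z$ occupied by an
adjacent front. Let $z'$ be the vertex next to $z$ along this side. Spreader ignites side $i$ at
$\{z+\theta^i,z'+\theta^i\}$. Both vertices are neighbours of $z$.
\end{enumerate}
A front game is never older than the whole game. So Proposition~\ref{prop:front}\ref{it:sparse}
gives $|B_t|\le4\cdot2^{15}t^{5/6}\le g(t)$ for all $t\ge1$.

\subsection{Analysis of the strategy}

Define the set $A^i_t\subset\Z^2$ \emph{swept} by side $i$ at time $t$ as follows. At an ignition
it is the pair $O$. At a move of a front game it is the interval $J$ of that move, placed on the
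line of the new front. Otherwise it is empty. In all cases $B^i_t\subseteq A^i_t$. The first claim
shows that the fronts stay on their sides and that no deleted vertex is counted twice.

\begin{clm}\label{clm:disjoint}
Each $A^i_t$ lies on side $i$ of $Q_t$, and the sets $A^i_t$, over all $i$ and $t$, are pairwise
disjoint.
\end{clm}

\begin{proof}
We use induction on $t$, the case $t=0$ being clear. An ignition pair lies on its side by
construction. A swept interval extends one step beyond each extreme vertex of $B^i_{t-1}$. If such
a vertex is a corner of $Q_{t-1}$, then the adjacent side advances as well. So the interval also
lies on side $i$ of $Q_t$.

Only advancing sides sweep, so $A^i_t$ is disjoint from $Q_{t-1}$, which contains all earlier
swept sets. Two sets $A^i_t$ and $A^j_t$ can meet only if $i$ and $j$ are adjacent advancing
sides, and then only at $z+\theta^i+\theta^j$, where $z$ is the common corner of these sides in
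$Q_{t-1}$. This vertex is in no ignition pair, as such a pair lies in $Q_{t-1}+\theta^i$ or in
$Q_{t-1}+\theta^j$. It lies in both swept intervals only if $z\in B^i_{t-1}\cap B^j_{t-1}$, which
the induction hypothesis excludes.
\end{proof}

Write $w^i_t:=|\conv B^i_t|$ and $f^i_t:=\sum_{s=0}^t|A^i_s\cap\FF_s|$. By
Claim~\ref{clm:disjoint},
\begin{equation}\label{eq:budget}
\sum_if^i_t\le3t,\qquad\qquad w^i_t\le\rho^{i-1}_t+\rho^{i+1}_t+1,
\end{equation}
where superscripts are taken modulo $4$.

\begin{clm}\label{clm:side}
$w^i_t+f^i_t\ge2\rho^i_t$ for all $i$ and $t$.
\end{clm}

\begin{proof}
Consider a front game on side $i$, ignited at time $t_0$, which has made $k\ge0$ moves. Its
ignition pair contributes $2-|B^i_{t_0}|$ to $f^i$. By
Proposition~\ref{prop:front}\ref{it:wide} (or trivially, if $k=0$), its width and its total
contribution to $f^i$ add up to at least $2(k+1)$. Sum this over all games played on side $i$ up
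to time $t$. A game which has stopped has width $0$. The numbers $k+1$ add up to $\rho^i_t$,
because $\rho^i_0=1$ and each later advance is either an ignition or a move.
\end{proof}

\subsection{Proof that Spreader wins on \texorpdfstring{$\ZZ$}{the plane} for
\texorpdfstring{$q\le3$}{q at most 3}}\label{sec:count}

We show by induction on $t$ that at least three of the four fronts are non-empty at time $t$. Then
$B_t$ contains vertices outside $Q_{t-1}$ for every $t\ge1$, and Spreader wins.

Suppose that this holds at all times before $t$. Non-empty fronts advance, so
$\rho:=\sum_i\rho^i_t\ge3t+4$. By Claim~\ref{clm:side} and~\eqref{eq:budget},
\begin{equation}\label{eq:total}
\sum_iw^i_t\ge2\rho-3t\ge\rho+4.
\end{equation}
If two adjacent fronts are empty, then the other two are adjacent as well, and
by~\eqref{eq:budget} their widths add up to at most $\rho+2$. This contradicts~\eqref{eq:total}.
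If two opposite fronts are empty, say $w^0_t=w^2_t=0$, then Claim~\ref{clm:side}
and~\eqref{eq:budget} give $2(\rho^0_t+\rho^2_t)\le3t$. Hence
\[w^1_t+w^3_t\le2(\rho^0_t+\rho^2_t+1)\le3t+2<\rho,\]
again contradicting~\eqref{eq:total}. So at most one front is empty. \qed

\section{Upper bounds}\label{sec:container}

The following known fact (see \cite{Fogarty,FH}) completes the proof of Theorem~\ref{thm:main}. We
include its proof to keep the paper self-contained.

\begin{prop}
From any finite $B_0$, Container wins $(\Zei,q,\infty)$ if $q>1$, and $(\ZZ,q,\infty)$ if $q>3$.
\end{prop}

\begin{proof}
Let $r_0\ge1$ bound the $\ell^\infty$-norm on $B_0$. A vertex of norm $R$ cannot be occupied
before Spreader's move at time-step $R-r_0$, and by then Container has had
$\lfloor q(R-r_0)\rfloor$ deletions. On $\Zei$, choose $R$ with $R+1\le q(R-r_0)$ and delete the
$R+1$ vertices of row $R$.

On $\ZZ$, choose integers $r_j\ge\frac{q+6}{q-3}\,r_{j-1}$ for $j=1,\dots,4$, and put
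$r_5:=\infty$. Container deletes the boundary of $[-r_3,r_2]\times[-r_4,r_1]$ in order of
increasing norm. For $r_j\le R<r_{j+1}$ and $j=1,2,3,4$, the number of boundary vertices of norm
at most $R$ is, respectively,
\[2R+1,\qquad 2R+r_1+r_2+1,\qquad 2R+2r_1+r_2+r_3+1,\qquad 2(r_1+r_2+r_3+r_4).\]
In each case this is at most $3R+6r_{j-1}\le q(R-r_0)$. So every boundary vertex is deleted in
time.
\end{proof}

\section*{Table of Notations}

\begin{center}
\begin{tabular}{|l|p{10.5cm}|l|}
\hline
\textbf{Notation} & \textbf{Description} & \textbf{Loc.}\\
\hline
$B_t$, $\FF_t$ & Occupied set and deleted set at time $t$. & \S\ref{sec:intro}\\
$E_t$, $\gamma$ & Allowed horizontal moves, and the number of non-zero ones. & \S\ref{sec:front}\\
$N_t$, $J_t$ & Columns reachable at time-step $t$, and the interval they span. & \S\ref{sec:front}\\
$X_t$ & Columns blocked in row $t$ at time-step $t$. & \S\ref{sec:front}\\
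$h$, $H$ & Scale of a zone, and the spreading period $14h^2$. & \S\ref{sec:strategy}\\
$c_t(x)$ & Clearance of the column $x$. & \S\ref{sec:strategy}\\
$\Phi_t$, $d_t$ & Potential and debt. & \S\ref{sec:potential}\\
$Q_t$, $\rho^i_t$ & The rectangle, and the distance of its side $i$ from the origin. & \S\ref{sec:plane}\\
$A^i_t$, $w^i_t$, $f^i_t$ & Swept set, width of the front, and deleted vertices swept. & \S\ref{sec:plane}\\
\hline
\end{tabular}
\end{center}

\end{document}
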